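\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}}
\newcommand{\R}{\mathbb R}

\title{Nonexistence of solution for the Bolza problem with a convex superquadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the superquadratic Bolza problem in $\R^n$, $n\geq 2$, which has infinitely many solutions when the potential is even, may have no solution when evenness is dropped. The potential can be taken real analytic and strictly convex.
\end{abstract}

\section{Introduction}

A number of works, from the eighties until recent years, have been devoted to the Bolza problem
$$
\left\{ \begin{array}{l}
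\ddot x+\nabla V(x)=0 \mbox{ in } [0,T],\\
x(0)=a,\quad x(T)=b,
\end{array}
\right.\eqno{(B)}
$$
where $T>0$ and $a,b\in\R^n$ are given, and $V\in C^2(\R^n,\R)$ is superquadratic in the sense of Ambrosetti \& Rabinowitz \cite{AR}:
\begin{itemize}
\item[(AR)] For some $\theta>2$, we have $0<\theta V(x)\leq x\cdot\nabla V(x)$ whenever $|x|$ is large.
\end{itemize}
In mechanical terms, one asks whether a particle in a potential well can be thrown from $a$ so as to be at $b$ at time $T$. A fast particle crosses the well many times before $T$, and so it is natural to expect infinitely many solutions.

The solutions of $(B)$ are the critical points of the action
$$
J(x)=\int_0^T\Big(\frac12|\dot x|^2-V(x)\Big)dt
$$
on the $H^1$ paths from $a$ to $b$. Under (AR), this functional satisfies the Palais-Smale condition, but it is bounded neither from below nor from above.

For $n=1$, superlinear two-point problems have infinitely many solutions without any symmetry, see Ehrmann \cite{Eh} and Struwe \cite{St}. For systems, Clarke \& Ekeland \cite{CE} used convexity to get a solution when $T$ is small. Ekeland, Ghoussoub \& Tehrani \cite{EGT} obtained infinitely many solutions, for all $a$, $b$ and $T$, when $V$ is even and grows like $|x|^p$ with $2<p<4$. Bolle \cite{Bo} removed the growth restriction: if $V\in C^2$ is even and satisfies (AR), then $(B)$ always has infinitely many solutions. Further developments can be found in Bolle, Ghoussoub \& Tehrani \cite{BGT}, in the survey of Ekeland \& Ghoussoub \cite{EG} and, for other boundary conditions, in \cite{OM}. These multiplicity results treat the boundary data as a perturbation of an even functional. For the periodic problem, on the other hand, Bahri \& Berestycki \cite{BB} found infinitely many solutions with no evenness assumption, also in the presence of a forcing term.

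This leaves the question of whether $V$ has to be even in Bolle's theorem. As far as we know, for $n\geq2$ it has remained open even whether (AR) guarantees one solution of $(B)$ for arbitrary data. We answer both questions, by means of potentials which also satisfy
\begin{itemize}
\item[$(V_1)$\ ] $D^2V(x)$ is positive definite for every $x\in\R^n$;
\item[$(V_2)$\ ] $|\nabla V(x)|\leq C(1+|x|^{p-1})$ for every $x\in\R^n$,
\end{itemize}
with $p>2$ as close to $2$ as we wish.

\begin{theorem}\label{main}
Let $n\geq2$, $T>0$ and $2<p\leq3$. There is a real analytic potential $V:\R^n\to\R$ satisfying (AR), $(V_1)$ and $(V_2)$ such that $(B)$ has no solution for any $(a,b)$ in an unbounded open set containing $(0,0)$.

If $n=2$, then moreover the set of solutions of $(B)$ is bounded in $C^1$ for all $a,b\in\R^2$, and it is finite for every $a$ and almost every $b$.
\end{theorem}

\begin{remark}
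Thus (AR) alone implies the solvability of $(B)$ only in dimension one, and convexity cannot replace evenness. Our potential depends on $T$, and its exponent $\theta$ is close to $2$. We make no claim for large $\theta$ or for homogeneous potentials.
\end{remark}

To prove Theorem \ref{main}, we work in the plane with a potential which is separable in parabolic coordinates. At high energy it behaves as a parabolic mirror. All trajectories issuing from a bounded set are collected in a thin beam, which goes back and forth along a half-line. If one of them is back near the origin at time $T$, after $k$ trips, its turning point is known with great accuracy. At that point we place a small bump, which makes the beam oscillate transversally, so strongly that it cannot get back to the focus.

The main difficulty is that the trajectory has $k-1$ further opportunities to meet the bump and lose this oscillation. The bump vanishes on one side of the beam, and we tune its strength so that the trajectory passes on that side every time. The one-sided shape is also what allows the potential to be convex.

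The coordinates we use are those of Levi-Civita \cite{LC}, and the separation of variables in them is classical. The generalized polar coordinates of Section 3 go back to Lyapunov, see Dieckerhoff \& Zehnder \cite{DZ} for their use in superlinear equations. The device of modifying a potential along a sequence of growing amplitudes appears, for a different purpose, in Littlewood \cite{Li}.

Section 2 contains the construction of the potential and the estimates for trajectories of high energy. In Section 3 we show that these trajectories do not return at the prescribed time, and we deduce Theorem \ref{main}.

\section{The potential and the main estimates}

Fix $p\in(2,3]$, and then $q>0$ so large that $q-(2q+1)/p\geq80$. Put
$$
\mu=2+\frac1q\in(2,p),\qquad m=p+1,
$$
and, for real $\nu\geq1$,
$$
u_\nu=\nu^q,\qquad \lambda_\nu=\nu^{2q+1},\qquad v_\nu=\lambda_\nu^{1/p},\qquad \delta_\nu=v_\nu^2/u_\nu^2.
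$$
Then $q\geq80$ and
\begin{equation}\label{scales}
\lambda_\nu=u_\nu^\mu=v_\nu^p=\nu u_\nu^2,\qquad \delta_\nu\leq\nu^{-160}.
\end{equation}
We also set
$$
\bar U(s)=(\cosh\mu s)^{-1/\mu},\qquad T_0=\int_\R\bar U(s)^2ds.
$$
The positive constants $c,C$, and those implied in $O(\cdot)$, never depend on the indices $i,j,k$, on the trajectory or on its energy.

The unperturbed potential on $\R^2$ is $V_0=V_++V_-$, where $V_\pm(0)=0$ and
$$
V_+(x)=\frac{(|x|+x_1)^{\mu+1}}{4|x|},\qquad V_-(x)=\frac{(|x|-x_1)^{p+1}}{4|x|}.
$$
These functions are $C^2$ away from $0$ and homogeneous of degrees $\mu,p>2$, hence they are $C^2$ on $\R^2$. Note that $V_0(x)\geq|x|^\mu/4$ for $|x|\geq1$. We denote by $\vartheta\in(-\pi,\pi]$ the polar angle of $x$, and $e_\vartheta=(-\sin\vartheta,\cos\vartheta)$.

\begin{lemma}\label{l1}
The functions $V_\pm$ are convex, and for $x\neq0$ and $\xi\in\R^2$,
\begin{enumerate}
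\item[(i)] $D^2V_+(x)[\xi,\xi]\geq c|x|^{\mu-2}|\xi|^2$ if $x_1\geq0$;
\item[(ii)] $D^2V_-(x)[\xi,\xi]\geq c|x|^{p-2}|\vartheta|^{2p}(\xi\cdot e_\vartheta)^2$;
\item[(iii)] $|\nabla V_+|\leq CV_+^{1-1/\mu}$ and $|\nabla V_-|\leq CV_-^{1-1/p}$;
\item[(iv)] $-\partial_1V_-(x)\geq pV_-(x)/|x|$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Up to a positive factor, $V_+=h^\mu$ with $h=|x|\eta(\vartheta)$, $\eta=\cos^\alpha(\vartheta/2)$ and $\alpha=2+2/\mu\in(2,3)$. For $|\vartheta|<\pi$,
$$
\eta+\eta''=\cos^{\alpha-2}\frac\vartheta2\,\Big[\Big(1-\frac\alpha4\Big)\cos^2\frac\vartheta2+\frac{\alpha(\alpha-1)}4\sin^2\frac\vartheta2\Big]\geq\frac14\cos^{\alpha-2}\frac\vartheta2
$$
and
$$
D^2(h^\mu)[\xi,\xi]=\mu(\mu-1)h^{\mu-2}(\xi\cdot\nabla h)^2+\mu h^{\mu-1}\frac{\eta+\eta''}{|x|}(\xi\cdot e_\vartheta)^2.
$$
This form is positive definite, because $x\cdot\nabla h>0$. Convexity follows by continuity, and (i) by homogeneity. The same computation, with $p$ in place of $\mu$ and $|\sin(\vartheta/2)|$ in place of $\cos(\vartheta/2)$, gives the convexity of $V_-$ and (ii). In both cases $h$ is Lipschitz, whence (iii). Finally, $-\partial_1V_-=\big((p+1)|x|^{-1}+x_1|x|^{-2}\big)V_-$, which gives (iv). \qed

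\vspace{0.4cm}

We now define the bumps. Let $S$ be the solution of
$$
S''=-m|S|^{2p}S,\qquad S(0)=0,\quad S'(0)=1.
$$
It satisfies $S'^2+|S|^{2m}=1$ and it is periodic. If $2\pi_*$ is its least period, then $S>0$ in $(0,\pi_*)$, with simple zeros at the ends. For integers $j\geq 1$, let
$$
L_j(\kappa)=2\log\frac{2^{1+1/\mu}}{\kappa\sqrt{\delta_j}}.
$$
By (\ref{scales}), $L_j(j^{12})\to\infty$, while $L_j(2j^{12})=L_j(j^{12})-2\log2$. So the increment of $\kappa^{p/m}L_j(\kappa)$ over $[j^{12},2j^{12}]$ tends to infinity. For $j$ large we can therefore fix $\kappa_j$ with
\begin{equation}\label{tune}
j^{12}\leq\kappa_j\leq2j^{12},\qquad \kappa_j^{p/m}L_j(\kappa_j)\in\frac{\pi_*}j+2\pi_*\mathbb Z.
\end{equation}

Take $\psi\in C^\infty(\R,[0,1])$ supported in $[-1,1]$, with $\psi=1$ on $[-\frac12,\frac12]$. Take also a convex $\phi\in C^\infty(\R)$ with $\phi(y)=6-y$ for $y\leq5$ and $\phi(y)=0$ for $y\geq7$. The functions $\phi_j(y)=\phi(y)\psi(y/j^7)$ satisfy
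$$
0\leq\phi_j\leq Cj^7,\qquad |\phi_j'|+|\phi_j''|\leq C.
$$
Define $F_j>0$ by
\begin{equation}\label{Fj}
F_j\int_\R\psi\big(j^{30}(\bar U(s)^2-1)\big)ds=\kappa_j.
\end{equation}
Since $\bar U(s)^2=1-\mu s^2+O(s^4)$, the integral is at least $cj^{-15}$, and $F_j\leq Cj^{27}$. We put
$$
K_j(x)=\lambda_j^2\delta_jF_j\,\psi\Big(j^{30}\Big(\frac{2x_1}{u_j^2}-1\Big)\Big)\,\phi_j\Big(\frac{x_2}{u_jv_j}\Big),\qquad K=\sum_{j\geq j_0}K_j.
$$
The support of $K_j$ lies in the rectangle
$$
\mathcal R_j=\Big\{x:\ \Big|\frac{2x_1}{u_j^2}-1\Big|\leq j^{-30},\ \ -j^7\leq\frac{x_2}{u_jv_j}\leq7\Big\}.
$$
For $j_0$ large these rectangles are disjoint, and $K$ is smooth. On $\mathcal R_j$, $|x|$ is comparable to $u_j^2$, $|\vartheta|\leq Cj^7\sqrt{\delta_j}\leq Cj^{-73}$, and
\begin{equation}\label{Kj}
0\leq K_j\leq C\lambda_j^2\delta_jj^{34},\quad
|\partial_1K_j|\leq C\frac{\lambda_j^2\delta_jj^{64}}{u_j^2},\quad
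|\partial_2K_j|\leq C\frac{\lambda_j^2\delta_jj^{27}}{u_jv_j}.
\end{equation}

\begin{lemma}\label{l2}
If $j_0$ is large enough, $V_0+K$ is convex. Moreover,
$$
K(x)+|x||\nabla K(x)|=o(|x|^\mu)\quad\mbox{as } |x|\to\infty.
$$
\end{lemma}

\noindent{\bf Proof:} By (\ref{scales}) and (\ref{Kj}), $K_j+|x||\nabla K_j|\leq Cj^{-53}\lambda_j^2\leq Cj^{-53}|x|^\mu$ on $\mathcal R_j$. This is the second assertion.

Convexity has to be checked only on $\mathcal R_j$. There, Lemma \ref{l1}(i) gives $D^2V_+[\xi,\xi]\geq cj^2|\xi|^2$. Writing $y=x_2/(u_jv_j)$ and using $\lambda_j^2=j^2u_j^4$, we find
$$
|\partial_{11}K_j|\leq Cj^2\delta_jj^{94}=o(j^2),\qquad |\partial_{12}K_j|\leq Cj^2\sqrt{\delta_j}\,j^{57}=o(j^2),
$$
and $\partial_{22}K_j=j^2F_j\psi\,\phi_j''(y)$. If $y\geq-j^7/2$, the last term is nonnegative and we are done. If $y<-j^7/2$, then $|\vartheta|\geq cj^7\sqrt{\delta_j}$, and Lemma \ref{l1}(ii) gives
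$$
D^2V_-[\xi,\xi]\geq cj^{14p}u_j^{2p-4}\delta_j^p(\xi\cdot e_\vartheta)^2\geq cj^{30}(\xi\cdot e_\vartheta)^2.
$$
On the other hand,
$$
|\partial_{22}K_j|\xi_2^2\leq Cj^{29}\big((\xi\cdot e_\vartheta)^2+\vartheta^2|\xi|^2\big)\leq Cj^{29}(\xi\cdot e_\vartheta)^2+C|\xi|^2.
$$
Both terms are absorbed when $j$ is large. \qed

\vspace{0.4cm}

From now on $j_0$ is fixed, and
\begin{equation}\label{V}
V=V_0+Q,\qquad Q=K+P,
\end{equation}
where $P\in C^2(\R^2)$ is any fixed function with $P(0)=0$ and $\nabla P$ bounded. The constants may depend on $P$. Since $V\geq c|x|^\mu-C$, the flow of $\ddot x+\nabla V(x)=0$ is complete.

We say that a solution of this equation is a \emph{returning trajectory of level} $\lambda>1$ if
\begin{equation}\label{ret}
|\dot x|^2+2V(x)=\lambda^2,\qquad |x(0)|<2\lambda^{2/p},\qquad |x(T_0)|<2\lambda^{2/p}.
\end{equation}
In the rest of this section, $x$ is such a trajectory, $\lambda$ is large and $x(t)\neq0$ on $[0,T_0]$. We define the real number $N$ by $\lambda=\lambda_N$, and we write $\delta=\delta_N$.

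Identify $\R^2$ with $\mathbb C$ and write $x=w^2/2$, with $w=u+\mathrm iv$ continuous along the trajectory. Then
$$
2x_1=u^2-v^2,\quad x_2=uv,\quad u^2=|x|+x_1,\quad 2|w|^2V_0=|u|^{2\mu+2}+|v|^{2m}.
$$
Introduce a new time $\sigma$ by $dt=\lambda^{-1}|w|^2d\sigma$, and denote by a prime the derivative in $\sigma$. From $\dot x=\lambda w'/\bar w$ and $\nabla_wV=\bar w\nabla_xV$ we get
$$
w''=w-\lambda^{-2}\nabla_w(|w|^2V),\qquad |w'|^2=|w|^2(1-2\lambda^{-2}V).
$$
Setting $U=u/u_N$ and $Y=v/v_N$, these equations become
\begin{eqnarray}
U''&=&U-(\mu+1)|U|^{2\mu}U+f,\label{eqU}\\
Y''&=&Y-m|Y|^{2p}Y+g,\label{eqY}\\
U'^2&=&U^2-|U|^{2\mu+2}-e,\qquad e=\delta(H-2+\omega),\label{en}
\end{eqnarray}
where
$$
H=Y'^2+|Y|^{2m}-Y^2+2
$$
and
$$
f=-\frac{\partial_u(|w|^2Q)}{\lambda^2u_N},\qquad g=-\frac{\partial_v(|w|^2Q)}{\lambda^2v_N},\qquad \omega=\frac{2|w|^2Q}{\lambda^2v_N^2}.
$$
We denote by $f_j,g_j,\omega_j$ and $f_P,g_P,\omega_P$ the contributions of $K_j$ and $P$ to these three functions. Since $H\geq Y'^2+1$ and $H'=2gY'$,
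\begin{equation}\label{H}
|(\sqrt H)'|\leq|g|.
\end{equation}
Also $Y^2\leq CH$. Finally, put $\rho=|w|/u_N$, so that $\rho^2=U^2+\delta Y^2$. The bound $V\leq\lambda^2/2$ gives $\rho\leq C$, and (\ref{scales}) gives
\begin{equation}\label{time}
\rho^2d\sigma=N\,dt,\qquad \int\rho^2d\sigma=NT_0.
\end{equation}
Integrals without limits are taken over the whole trajectory.

\begin{lemma}\label{l3}
At $t=0$ and $t=T_0$ we have $|U|\leq2\sqrt\delta$ and $H\leq263$. Along the trajectory,
\begin{enumerate}
\item[(i)] $|f|\leq CN^{-96}\rho$ and $|\omega|\leq CN^{34}\rho^4$;
\item[(ii)] $|g_P|\leq CN^{-80}\rho^2$, $|g_j|\leq Cj^{27}\rho^4$ and $|g-g_P|\leq CN^{27}\rho^4$;
\item[(iii)] $|e|+\delta Y^2\leq CN^{-104}$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} At both ends $|w|\leq2v_N$, by (\ref{ret}). Hence $|U|\leq2\sqrt\delta$ and $|Y|\leq2$. Since $V$ is bounded from below, $Y'^2\leq|w'|^2/v_N^2\leq5$. So $H\leq5+2^8+2$.

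On $\mathcal R_j$ we have $u^2=2x_1(1+O(\vartheta^2))$, and therefore
\begin{equation}\label{uj}
\big||u|/u_j-1\big|\leq j^{-30},\qquad |v|\leq Cj^7v_j,
\end{equation}
provided $j_0$ was taken large. As $\partial_u=u\partial_1+v\partial_2$ and $\partial_v=-v\partial_1+u\partial_2$, (\ref{Kj}) yields
$$
|w|^2K_j\leq C\lambda_j^2v_j^2j^{34},\qquad |\partial_u(|w|^2K_j)|\leq C\lambda_j^2v_j^2j^{64}/u_j,
$$
and, with $\psi$ and $\phi_j'$ evaluated as in the definition of $K_j$,
\begin{equation}\label{gj}
\partial_v(|w|^2K_j)=\lambda_j^2v_j\Big(F_j\frac{|w|^2u}{u_j^3}\,\psi\,\phi_j'+O(j^{-89})\Big).
\end{equation}
When the trajectory is in $\mathcal R_j$, $\rho$ is comparable to $u_j/u_N=(j/N)^q$. Thus $j\leq CN$, $v_j\leq Cv_N$ and $\lambda_j^2/\lambda^2\leq C\rho^{2\mu}\leq C\rho^4$. It follows that
$$
|\omega_j|\leq CN^{34}\rho^4,\qquad |f_j|\leq C\delta N^{64}\rho^3,\qquad |g_j|\leq Cj^{27}\rho^4.
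$$
As for $P$, we have $|w|^2|P|\leq C|w|^4$ and $|\nabla_w(|w|^2P)|\leq C|w|^3$. Since $\lambda\geq u_N^2$, this gives $|\omega_P|\leq C\rho^4$, $|f_P|\leq Cu_N^{-2}\rho^3$ and $|g_P|\leq Cu_N^{-1}\rho^3$. Items (i) and (ii) follow.

By (ii) and (\ref{time}), $\int|g|d\sigma\leq CN^{28}$. Then (\ref{H}) gives $H\leq CN^{56}$, and (iii) follows from $\delta\leq N^{-160}$. \qed

\vspace{0.4cm}

Let $U_*=N^{-25}$. The components of $\{\sigma:|U(\sigma)|>U_*\}$ will be called \emph{excursions}, and those of $\{\sigma:|U(\sigma)|\leq U_*\}$ will be called \emph{stays}. By Lemma \ref{l3}, the trajectory begins and ends in a stay. By (\ref{en}), $U'\neq0$ where $|U|=U_*$. So there is a finite number $k$ of excursions, and there are $k+1$ stays.

\begin{lemma}\label{l4}
On each stay, $\rho^2\leq2U_*^2$ and the integral of $\rho^2d\sigma$ is $O(N^{-50})$.
\end{lemma}

\noindent{\bf Proof:} The first bound comes from Lemma \ref{l3}(iii). It means that $|x|\leq d$, where $d=u_N^2U_*^2\geq1$. The function $\Gamma=x\cdot\dot x+2d\,\dot x_1$ satisfies $|\Gamma|\leq Cd\lambda$ and
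$$
\dot\Gamma=\lambda^2-2V-x\cdot\nabla V-2d\,\partial_1V.
$$
By Lemma \ref{l1}(iv), the contribution of $V_-$ to the right side is at least $(-2-p+2p)V_-\geq0$. The contribution of $V_++Q$ is $O(d^\mu)=O(\lambda^2U_*^{2\mu})$. Hence $\dot\Gamma\geq\lambda^2/2$, and in the variable $t$ the stay lasts at most $Cd/\lambda=CN^{-51}$. We conclude by (\ref{time}). \qed

\vspace{0.4cm}

We shall use twice the following comparison, obtained by iterating the corresponding Volterra equation. If $Z''=\beta(s)Z$ on an interval containing $0$, with $0<\beta_-^2\leq\beta\leq\beta_+^2$, $Z(0)>0$ and $Z'(0)=0$, then
\begin{equation}\label{comp}
Z(0)\cosh\beta_-s\leq Z(s)\leq Z(0)\cosh\beta_+s.
\end{equation}

\begin{lemma}\label{l5}
On the $i$-th excursion, $|U|$ increases up to a time $\sigma_i$ and then decreases, and
$$
|U(\sigma_i+s)|=\bar U(s)\big(1+O(N^{-53})\big).
$$
Each of the two halves of the excursion has length $\log(2^{1/\mu}/U_*)+O(N^{-53})$. The integral of $\rho^2d\sigma$ over the excursion is $T_0+O(N^{-50})$.
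\end{lemma}

\noindent{\bf Proof:} Let $Z=|U|^{-\mu}$. From (\ref{eqU}), (\ref{en}) and Lemma \ref{l3},
$$
Z''=\mu\Big(\mu-(\mu+1)\frac e{U^2}-\frac fU\Big)Z=\mu^2\big(1+O(N^{-54})\big)Z.
$$
So $Z$ is strictly convex, and it has an interior minimum point $\sigma_i$. There, (\ref{en}) reads $1-|U|^{2\mu}=e/U^2$, and $Z(\sigma_i)=1+O(N^{-54})$. Since $Z\leq U_*^{-\mu}$, (\ref{comp}) shows first that $|s|\leq C\log N$ on the excursion, and then that $Z(\sigma_i+s)=(1+O(N^{-53}))\cosh\mu s$. The last two assertions follow from
$$
\bar U(s)=2^{1/\mu}e^{-|s|}\big(1+O(e^{-2\mu|s|})\big)
$$
and $\rho^2=U^2(1+O(N^{-54}))$, the two missing tails of $\int_\R\bar U^2ds$ being $O(U_*^2)$. \qed

\begin{corollary}\label{c1}
We have $k=N(1+O(N^{-50}))$. The trajectory does not meet $\mathcal R_j$ for $j>k$, and it can be in $\mathcal R_k$ only at interior points of the intervals
$$
I_i=[\sigma_i-k^{-15},\sigma_i+k^{-15}],\qquad i=1,\dots,k.
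$$
\end{corollary}

\noindent{\bf Proof:} By (\ref{time}) and Lemmas \ref{l4} and \ref{l5}, $NT_0=kT_0+O((k+1)N^{-50})$, which gives the first assertion. Consequently $u_N/u_k$, $v_N/v_k$ and $\lambda/\lambda_k$ are all $1+O(N^{-50})$. On the $i$-th excursion we then have
\begin{equation}\label{x1}
\frac{2x_1}{u_k^2}=\frac{u_N^2}{u_k^2}(U^2-\delta Y^2)=\bar U(\sigma-\sigma_i)^2+O(N^{-50}),
\end{equation}
while $2x_1/u_k^2=O(N^{-50})$ on the stays. It remains to note that $2x_1/u_k^2\geq1+1/k$ on $\mathcal R_j$ for $j>k$, and that $\bar U(s)^2\leq1-2k^{-30}$ for $|s|\geq k^{-15}$. \qed

\vspace{0.4cm}

The trajectory crosses the bumps $K_j$ with $j<k$ many times, but it does so too quickly to be affected.

\begin{lemma}\label{l6}
$\displaystyle\int|g-g_k|\,d\sigma\leq CN^{-1/2}$.
\end{lemma}

\noindent{\bf Proof:} By Lemma \ref{l3}(ii) and (\ref{time}), $\int|g_P|d\sigma\leq CN^{-79}$, and the integral of $|g-g_P|$ over all the stays is at most $CN^{27}U_*^2N=CN^{-22}$.

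Now fix $j<k$ and an excursion. While $x\in\mathcal R_j$, (\ref{uj}) and Corollary \ref{c1} show that $|U|\leq1-c/N$, and that $\log|U|$ lies in a fixed interval of length $Cj^{-30}$. At these times (\ref{en}) gives
$$
(U'/U)^2=1-|U|^{2\mu}+O(N^{-54})\geq c/N.
$$
Since $|U|$ is monotone on each half of the excursion, these times form a set of measure at most $Cj^{-30}N^{1/2}$. So the integral of $|g_j|$ over the excursion is at most
$$
Cj^{27}(j/N)^{4q}j^{-30}N^{1/2}\leq CN^{-5/2}.
$$
There are $k$ excursions and fewer than $k$ indices $j$, and the lemma follows. \qed

\section{Nonexistence of solution}

The main step towards Theorem \ref{main} is the next result. Note that it holds for every $P$ in (\ref{V}), that is, after adding any bounded conservative force of class $C^1$.

\begin{theorem}\label{noret}
Let $V$ be given by (\ref{V}). There is $\lambda_*>1$ such that no returning trajectory has level $\lambda>\lambda_*$.
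\end{theorem}

\noindent{\bf Proof:} The initial data of returning trajectories of level $\lambda>\lambda_*$ form an open subset of $\R^4$. The initial data of solutions which pass through $x=0$ form a null set, since it is a $C^1$ image of $\R^3$. Hence it suffices to rule out a trajectory $x$ as in Section 2, with $N$ large. We keep the notation of that section and put $\kappa=\kappa_k$. Replacing $w$ by $-w$ if necessary, we assume that $U>0$ on the first excursion.

\vspace{0.3cm}
\noindent{\bf Step 1.} {\it At the right end $\sigma^0$ of $I_1$, we have $|Y|\leq4$ and $Y'=\kappa+O(1)$.}

Before $I_1$ we have $g_k=0$. By (\ref{H}) and Lemmas \ref{l3} and \ref{l6}, $H\leq300$ at the left end of $I_1$. As $2m>6$, this gives $|Y|\leq3$ and $Y'=O(1)$ there. Since $|g|\leq CN^{27}$ and $|I_1|=2k^{-15}$, (\ref{H}) gives $|Y'|\leq CN^{12}$ on $I_1$. Thus $Y$ varies by $O(N^{-3})$, and $|Y|\leq4$ on $I_1$.

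On any $I_i$ on which $U>0$, we have $U=1+O(N^{-30})$, and so
\begin{equation}\label{x2}
\frac{x_2}{u_kv_k}=Y\big(1+O(N^{-30})\big),\qquad \frac{|w|^2u}{u_k^3}=1+O(N^{-30}).
\end{equation}
In particular, $\phi_k'(x_2/(u_kv_k))=-1$ on $I_1$. From (\ref{gj}) and (\ref{x1}),
$$
g_k(\sigma_1+s)=F_k\,\psi\big(k^{30}(\bar U(s)^2-1)\big)+O(N^{27}N^{-20}),\qquad |s|\leq k^{-15}.
$$
The first term on the right vanishes for $|s|\geq k^{-15}$, so (\ref{Fj}) gives $\int_{I_1}g_k\,d\sigma=\kappa+O(N^{-8})$. Integrating (\ref{eqY}) over $I_1$ and using Lemma \ref{l6}, we obtain the claim.

\vspace{0.3cm}
\noindent{\bf Step 2.} {\it After $\sigma^0$ the trajectory does not meet $\mathcal R_k$.}

Suppose that it does, and let $\sigma^*>\sigma^0$ be the first such time. By Corollary \ref{c1}, $\sigma^*\in I_{i+1}$ for some $1\leq i\leq k-1$. On $[\sigma^0,\sigma^*]$ we have $g_k=0$. Hence Step 1, (\ref{H}) and Lemma \ref{l6} give
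\begin{equation}\label{Hk}
\sqrt H=\kappa+O(1)\quad\mbox{on }[\sigma^0,\sigma^*].
\end{equation}

We first compute $\sigma^*-\sigma^0$. Consider one of the $i$ stays contained in $[\sigma^0,\sigma^*]$. On it $|\omega|\leq CN^{34}U_*^4\leq1$, and so
$$
e=\delta_k\kappa^2\big(1+O(N^{-12})\big)>0.
$$
By (\ref{en}), $U^2\geq e$. This shows that $U$ remains positive on $[\sigma^0,\sigma^*]$. It also shows that $\delta Y^2\leq C\delta H\leq CU^2$, so that $\rho\leq CU$ on the stay. Then (\ref{eqU}) and Lemma \ref{l3}(i) give
$$
U''=\big(1+O(N^{-96})\big)U.
$$
By (\ref{en}), the minimum of $U$ on the stay is $\sqrt{\delta_k}\,\kappa(1+O(N^{-12}))$, which is $O(N^{-43}U_*)$. Applying (\ref{comp}) at the minimum point, we see that the stay has length
$$
2\log\frac{2U_*}{\sqrt{\delta_k}\,\kappa}+O(N^{-12}).
$$
Adding the two adjacent half excursions, given by Lemma \ref{l5}, we get $\sigma_{l+1}-\sigma_l=L_k(\kappa)+O(N^{-12})$ for $1\leq l\leq i$. Therefore
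\begin{equation}\label{dur}
\sigma^*-\sigma^0=iL_k(\kappa)+O(N^{-11})=O(N\log N).
\end{equation}

Next we compute the phase of $Y$. On $[\sigma^0,\sigma^*]$ write
$$
Y=A^{1/m}S(\varphi),\qquad Y'=AS'(\varphi),\qquad A^2=Y'^2+|Y|^{2m},
$$
with $A>0$ and $\varphi$ of class $C^1$. Since $A^2=H+Y^2-2$ and $Y^2\leq1+A$, (\ref{Hk}) gives $A=\kappa+O(1)$. In these coordinates (\ref{eqY}) reads
$$
A'=(Y+g)S'(\varphi),\qquad \varphi'=A^{p/m}-\frac{(Y+g)S(\varphi)}{mA}.
$$
As $3<m\leq4$, we have
$$
\kappa^{1/m}\geq cN^3,\qquad cN^8\leq\kappa^{p/m}\leq CN^9.
$$
Hence $A^{p/m}=\kappa^{p/m}+O(\kappa^{-1/m})=\kappa^{p/m}+O(N^{-3})$ and $|Y|/A\leq A^{-p/m}=O(N^{-8})$. This yields
$$
\varphi'=\kappa^{p/m}+O(N^{-3})+O(N^{-12}|g|).
$$
By Step 1, we may take $\varphi(\sigma^0)=O(N^{-3})$. Integrating, and using (\ref{dur}) and Lemma \ref{l6},
$$
\varphi(\sigma^*)=i\kappa^{p/m}L_k(\kappa)+O(N^{-2}\log N).
$$
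By the choice (\ref{tune}), the first term on the right is $i\pi_*/k$ modulo $2\pi_*$. Since $1\leq i\leq k-1$, it follows that
$$
\varphi(\sigma^*)\in\Big[\frac{\pi_*}{2k},\,\pi_*-\frac{\pi_*}{2k}\Big]+2\pi_*\mathbb Z.
$$
Thus $S(\varphi(\sigma^*))\geq c/N$ and $Y(\sigma^*)\geq cN^2$. By (\ref{x2}), $x_2/(u_kv_k)>7$ at $\sigma^*$. This contradicts $x\in\mathcal R_k$, and Step 2 is proved.

\vspace{0.3cm}
By Step 2, $g_k=0$ after $\sigma^0$. Then Step 1, (\ref{H}) and Lemma \ref{l6} give $\sqrt H=\kappa+O(1)\geq cN^{12}$ at $t=T_0$. For $N$ large this is incompatible with the bound $H\leq263$ of Lemma \ref{l3}. \qed

\vspace{0.5cm}

\noindent{\bf Proof of Theorem \ref{main}:} Multiplying $V$ by a positive constant rescales the time and preserves (AR), $(V_1)$ and $(V_2)$. So we may assume $T=T_0$.

Let first $n=2$. By Lemma \ref{l2}, the $C^2$ function
$$
G(x)=V_0(x)+K(x)+\sqrt{1+|x|^2}
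$$
has positive definite Hessian everywhere. Whitney's approximation theorem \cite[Lemma 6]{Wh} states that, for any continuous $\varepsilon:\R^2\to(0,\infty)$, there is a real analytic $V$ with $|D^\gamma(V-G)(x)|<\varepsilon(x)$ for all $x$ and all $|\gamma|\leq2$. We choose $\varepsilon\leq1$ so small that $(V_1)$ holds, and we subtract a constant so that $V(0)=0$. Then $V$ has the form (\ref{V}), and Theorem \ref{noret} applies to it.

By Lemma \ref{l2}, $|Q|+|x||\nabla Q|=o(V_0)$ at infinity. Moreover $x\cdot\nabla V_0\geq\mu V_0$, and $|\nabla V_0|=o(V_0)$ by Lemma \ref{l1}(iii). Hence, for every fixed $z\in\R^2$,
$$
(x-z)\cdot\nabla V(x)\geq(\mu-o(1))V(x)\quad\mbox{as }|x|\to\infty.
$$
So every translate of $V$ satisfies (AR), with any $\theta\in(2,\mu)$. It also satisfies $(V_1)$ and, by the homogeneity of $V_\pm$ and Lemma \ref{l2}, $(V_2)$.

If $a_1<0$ and $|a|$ is large, then
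$$
V(a)\geq V_-(a)-C|a|\geq\frac{|a|^p}4-C|a|\geq\frac{|a|^p}5.
$$
Every solution with $x(0)=a$ therefore has $\lambda^2\geq\frac25|a|^p$, and so $2\lambda^{2/p}>\frac65|a|$. Consider
$$
\mathcal O=\Big\{(a,b):\ a_1<0,\ |a|>R,\ |b|<\frac65|a|\Big\}.
$$
For $R$ large, a solution of $(B)$ with $(a,b)\in\mathcal O$ would be a returning trajectory of level $\lambda>\lambda_*$. By Theorem \ref{noret}, there is none. The set $\mathcal O$ is open and unbounded, and it contains a pair $(z,z)$. Replacing $V$ by $V(\cdot+z)$, we obtain the first assertion.

The second assertion is invariant under translations, so we prove it for the original $V$. Given $a,b\in\R^2$, a solution of $(B)$ with sufficiently large energy would again be a returning trajectory of level $\lambda>\lambda_*$. Hence the energies of the solutions are bounded, and so are their $C^1$ norms. In other words, for fixed $a$, the smooth map $\dot x(0)\mapsto x(T)$ from $\R^2$ to $\R^2$ has compact fibres. The fibre over a regular value is then finite, and almost every $b$ is a regular value by Sard's theorem.

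Finally, let $n\geq3$. With $V$ the translated planar potential, set
$$
\widetilde V(x,y)=V(x)+(1+|y|^2)^{p/2},\qquad (x,y)\in\R^2\times\R^{n-2}.
$$
This function is real analytic, tends to $+\infty$ at infinity, and satisfies $(V_1)$ and $(V_2)$. For each $\theta\in(2,\mu)$ we have $(x,y)\cdot\nabla\widetilde V\geq\theta\widetilde V-C$, so (AR) holds with any smaller exponent. The first two components of a solution of $(B)$ for $\widetilde V$ solve the planar problem. Hence there is no solution whenever the projections of $a$ and $b$ on $\R^2$ form a pair in the open set found above. \qed

\end{document}
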